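\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\SRW}{\textsf{SRW}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\codim}{codim}
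\DeclareMathOperator{\Span}{span}

\begin{document}
\title{Transitive expanders without concentration of information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peres conjectured that the random walk on every family of bounded-degree transitive expanders exhibits total-variation cutoff. By work of Salez, this amounts to the concentration of the information content $-\log P^t(X_0,X_t)$ at the mixing time. On a fixed infinite Cayley graph, such concentration is the Shannon--McMillan--Breiman theorem, and a uniform version of that theorem for transitive expanders would prove the conjecture.
Here we show that the uniform version is false. We construct explicit Cayley expanders of bounded degree on $n$ vertices where, at times $t\asymp(\log n)^{2/3}$, the information content of the simple random walk has variance of order $t^2$, the largest order possible. These graphs cover affine expanders that have no cutoff from any starting point. The conjecture itself, which concerns times of order $\log n$, remains open.
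\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A family of finite Markov chains has \emph{cutoff} if its distance from equilibrium stays close to $1$ for some time and then collapses to $0$ over a much shorter period. For an ergodic chain $(X_t)$ with transition kernel $P$ and stationary distribution $\pi$, put
\[
d(t)=\max_{y}\|P^t(y,\cdot)-\pi\|_{\mathrm{TV}}\,,\qquad \tmix(\delta)=\min\{t: d(t)<\delta\}\,.
\]
Cutoff then means that along the family
\[
\tmix(\delta)\big/\tmix(1-\delta)\to1\quad\mbox{ for every fixed $0<\delta<1$}\,.
\]
The phenomenon was discovered in card shuffling by Diaconis and Shahshahani~\cite{DS} and named by Aldous and Diaconis~\cite{AD}. See~\cite{SalezNotes} for a recent account.

We consider the simple random walk (\SRW) on \emph{expanders}, by which we mean regular graphs of fixed degree where all nontrivial eigenvalues of $P$ are bounded away from $\pm1$, uniformly over the family. On such graphs $\tmix\asymp\log n$, where $n$ is the number of vertices. Lubetzky and Sly proved that random regular graphs have cutoff~\cite{LS1}, and then constructed explicit expanders with and without it~\cite{LS2}. Their examples without cutoff rely on a lack of symmetry: an early choice of the walk sends it into one of two regions, which it crosses at different speeds. According to a conjecture of Peres~\cite{Peres} (see also~\cite{LS1,LS2} and~\cite[Section~2.2]{SalezNotes}), every family of \emph{vertex-transitive} expanders has cutoff. Lubetzky and Peres~\cite{LP} proved cutoff on all Ramanujan graphs, which provided the first transitive examples. Other proofs and extensions appear in~\cite{Hermon,Ozawa,BL,Altschuler}.

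The conjecture is a statement about concentration of measure. The \emph{information content} of the walk at time $t$ is the random variable
\[
I_t=-\log_2P^t(X_0,X_t)\,.
\]
Its mean is the entropy of $X_t$, and its variance is called the \emph{varentropy}. On a graph of bounded degree $0\le I_t\le Ct$, so the varentropy is always $O(t^2)$. Salez~\cite{SalezCurv,SalezSharp} showed that on expanders, cutoff is equivalent to the varentropy being $o(t^2)$ at the mixing time.

Transitivity is known to produce exactly this kind of concentration. On any fixed infinite Cayley graph, $I_t/t$ converges almost surely to a constant. This is the Shannon--McMillan--Breiman theorem of Derriennic~\cite{Derriennic} and Kaimanovich and Vershik~\cite{KV}. On finite groups, varentropy bounds valid at all times are known for conjugacy-invariant walks~\cite{HHPS}, and they are the key to the recent results on cutoff for abelian groups~\cite{BHS}. One would thus like to prove Peres' conjecture by showing that
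\begin{equation}\label{eq-uniform}
\var(I_t)=o(t^2)\ \mbox{ as $t\to\infty$, uniformly over a family of transitive expanders}\,.
\end{equation}

Without expansion, \eqref{eq-uniform} fails for a familiar reason. In a lamplighter group over a long cycle with large finite lamp groups, the information is governed by the range of a one-dimensional walk, which is not concentrated (cf.~\cite{KV,BZ} for entropy in such groups). This mechanism calls for a large cyclic quotient, which is precisely what an expander cannot have. Our main result is that it can nevertheless be realized in expanders, so that~\eqref{eq-uniform} is false.

\begin{maintheorem}\label{thm-1}
For every integer $\Lambda\ge2$ there are $p>0$ and an explicit family of Cayley expanders of fixed degree with the following property. If $n$ denotes the number of vertices, then there are $t_0\asymp(\log n)^{2/3}$ and $h\asymp(\log n)^{2/3}$ such that the \emph{\SRW} satisfies
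\[
\P(I_t\ge h)\ge p\quad\mbox{ and }\quad\P(I_t\le h/\Lambda)\ge p\qquad\mbox{for all $t_0\le t\le\Lambda t_0$}\,.
\]
In particular, $\var(I_t)\asymp t^2$ at these times.
\end{maintheorem}

The graphs are simple and unweighted. To our knowledge, no family of bounded-degree transitive expanders was previously known in which $\var(I_t)/t$ is unbounded, at any time scale.

The idea is to place the cycle in the \emph{center} of a perfect group. Multiplication by $x$ rotates the ring $\F_2[x]/(x^m-1)$, and the corresponding scalar matrix has determinant $1$ when the dimension is a multiple of $m$. It then belongs to a special linear group, which we generate by constant matrices and six transvections. By property~(T), these generators leave no slow mode in the spectrum. On the other hand, each of them moves a ``window'' of consecutive powers of $x$ by at most one dimension, whereas the scalar moves it by order $m$ dimensions. For about $m^2$ steps the windows therefore behave like the lamps of a lamplighter on a cycle of length $m$.

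The fluctuations in Theorem~\ref{thm-1} destroy cutoff on a natural quotient of the graph. Like the expanders of Margulis~\cite{Margulis}, this quotient is the Schreier graph of a bounded set of affine maps (so loops and multiple edges are allowed).

\begin{maintheorem}\label{thm-2}
The Cayley graphs of Theorem~\ref{thm-1} cover explicit expanders, whose vertices form a vector space over $\F_2$ and whose edges are given by affine maps, on which the \emph{\SRW} satisfies
\[
p\le\|P^t(y,\cdot)-\pi\|_{\mathrm{TV}}\le1-p\qquad\mbox{for every vertex $y$ and all $t_0\le t\le\Lambda t_0$}\,.
\]
In particular, $\tmix(p/2)\ge\Lambda\,\tmix(1-p/2)$, and there is no cutoff from any starting position.
\end{maintheorem}

We emphasize that these results fall short of settling Peres' conjecture. The quotients in Theorem~\ref{thm-2} are not claimed to be transitive, and their transitive covers mix only at time of order $t_0^{3/2}$. What the theorems show is that bounded degree, transitivity and expansion do not by themselves force concentration. A proof of the conjecture has to exploit the proximity of $t$ to the mixing time of the whole graph.

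Besides the lamplighter mechanism, we borrow two ideas. The generators of the linear group follow Kassabov's construction of expanders from matrix rings~\cite{Kassabov}, and expansion is passed to a semidirect product by averaging over an orbit, as in Alon, Lubotzky and Wigderson~\cite{ALW}. The only deep result that we use is a theorem of Ershov and Jaikin-Zapirain~\cite{EJ}, stated below.

\section{Explicit constructions}

\subsection{The graphs and their expansion}\label{sec-construction}
Fix $\Lambda$ and set $k=7\Lambda$. Let $r\ge1$ be an integer depending only on $\Lambda$, to be chosen in~\eqref{eq-r-choice}, and let $m\to\infty$ along multiples of $2k$. All asymptotics are as $m\to\infty$ with $k,r$ fixed, and we assume throughout that $m$ is large. A constant is called \emph{absolute} if it depends on none of $k,r,m$. Put
\[
N=3m\,,\qquad D=Nm=3m^2\,,\qquad w=2m/k\,.
\]
The graph is constructed as follows.

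\begin{enumerate}[\quad 1.]
\item \emph{The linear group.} Let $R=\F_2[x]/(x^m-1)$ and $M=R^N$, with standard basis $e_1,\ldots,e_N$. Thus $M$ has dimension $D$ over $\F_2$. Let
\[
B=\SL_N(R)\,,\qquad H=\SL_N(\F_2)\le B\,,
\]
and let $z$ be the scalar matrix with entry $x$. Since $x^N=1$, this is a central element of $B$.

\item \emph{Its generators.} View $N\times N$ matrices as $3\times3$ arrays of $m\times m$ blocks. For $1\le i\ne j\le3$, let $e_{ij}(Y)$ be the identity matrix with the block $Y$ inserted in position $(i,j)$. Write $I$ for the $m\times m$ identity, $Q$ for the permutation matrix of an $m$-cycle, and $E$ for the matrix whose only nonzero entry is a $1$ in position $(1,1)$. Set
\begin{align*}
\Sigma&=\{1\}\cup\{e_{ij}(I),\,e_{ij}(Q),\,e_{ij}(E):\ i\ne j\}\subset H\,,\\
\cT&=\{e_{ij}(xE):\ i\ne j\}\,,\\
\cZ&=\{z^\zeta\sigma:\ \zeta=\pm1,\ \sigma\in\Sigma\}\,.
\end{align*}
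These sets have $19$, $6$ and $38$ elements respectively, and every element of $\Sigma\cup\cT$ is its own inverse.

\item \emph{The lamps.} Let $V=M^r$, with $B$ acting on each coordinate, and let
\[
a=\sum_{j=0}^{w-1}x^je_{j+1}\in M\,,\qquad W=\{0,a\}^r\le V\,.
\]

\item \emph{The graph.} Let $G=V\rtimes B$, with product $(v,b)(v',b')=(v+bv',bb')$. Our graph is $\Cay(G,S)$, in which $g$ is joined to $gs$ for each $s$ in
\[
S=\cT\cup\bigcup_{g\in\cZ}WgW\,.
\]
\end{enumerate}

Since $B$ contains the upper unitriangular matrices, $n=|G|$ satisfies $\log n\asymp N^2m\asymp m^3$. The set $S$ is symmetric and does not contain the identity. For $g=z^\zeta\sigma\in\cZ$, the powers of $x$ appearing in $ga$ are exactly $x^\zeta,\ldots,x^{w-1+\zeta}$, so $ga\ne a$. Each of the $38$ disjoint double cosets $WgW$ therefore has $4^r$ elements, and $|S|=38\cdot4^r+6$. Putting
\[
\epsilon=6/|S|<1/20\,,
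\]
we see that a uniform element of $S$ can be sampled in the following way. With probability $\epsilon$, take a uniform element of $\cT$; we call this a \emph{transvection step}. Otherwise take $u\,z^\zeta\sigma\,u'$, where $u,u'\in W$, $\zeta=\pm1$ and $\sigma\in\Sigma$ are uniform and independent; we call this an \emph{ordinary step}.

For a ring $\cR$, let $\EL_3(\cR)$ be the group generated by the $3\times3$ elementary matrices over $\cR$.

\begin{theorem}[Ershov and Jaikin-Zapirain~\cite{EJ}]\label{thm-EJ}
If $\cR$ is a finitely generated associative ring with $1$, then $\EL_3(\cR)$ has Kazhdan's property \emph{(T)}.
\end{theorem}

\begin{corollary}\label{cor-kazhdan}
There is an absolute constant $C_0$ such that, if $(\Gamma,\Omega)$ is either $(H,\Sigma)$ or $(B,\Sigma\cup\cT)$, then every vector $f$ in a unitary representation of $\Gamma$ satisfies
\[
\max_{g\in\Gamma}\|gf-f\|\le C_0\max_{s\in\Omega}\|sf-f\|\,.
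\]
\end{corollary}
\begin{proof}
Let $\cR$ be the free $\F_2$-algebra on $y_1,y_2,y_3$. By the commutator relation $[e_{ij}(Y),e_{jl}(Y')]=e_{il}(YY')$, the group $\EL_3(\cR)$ is generated by the elements $e_{ij}(1)$ and $e_{ij}(y_l)$. By Theorem~\ref{thm-EJ}, the required inequality holds for this group and these generators, and hence for all of its quotients with the same constant.

The matrices $Q,E$ generate the ring $\Mat_m(\F_2)$, and $Q,E,xE$ generate $\Mat_m(R)$. The group $\EL_3(\Mat_m(R))$ contains every elementary $N\times N$ matrix over $R$, either directly or as a commutator. As $R$ is a finite commutative ring, these generate $B$. In the same way $\EL_3(\Mat_m(\F_2))=H$. It remains to send $(y_1,y_2,y_3)$ to $(Q,E,xE)$ or to $(Q,E,0)$.
\end{proof}

We first verify expansion. The dependence of the gap on $r$ will matter later, so we keep track of it.

\begin{lemma}\label{lem-gap}
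There is an absolute constant $c_0>0$ such that, in every unitary representation of $G$ without nonzero invariant vectors, the operator $P_S=|S|^{-1}\sum_{s\in S}s$ has norm at most $1-c_0\epsilon$. In particular, $\Cay(G,S)$ and all of its Schreier quotients are expanders.
\end{lemma}
\begin{proof}
For a subgroup $\Gamma\le G$, let $\Pi_\Gamma$ be the orthogonal projection onto the $\Gamma$-invariant vectors. The operator $P_S$ is self-adjoint, and
\begin{equation}\label{eq-PS}
P_S=\frac{1-\epsilon}{38}\sum_{g\in\cZ}\Pi_W\,g\,\Pi_W+\frac\epsilon6\sum_{\tau\in\cT}\tau\,.
\end{equation}
Let $f$ be a unit vector, and define $\delta\ge0$ by $1-\langle f,P_Sf\rangle=\epsilon\delta^2$. By~\eqref{eq-PS},
\[
\epsilon\delta^2=(1-\epsilon)\Big(\|f-\Pi_Wf\|^2+\frac1{76}\sum_{g\in\cZ}\|g\Pi_Wf-\Pi_Wf\|^2\Big)+\frac\epsilon{12}\sum_{\tau\in\cT}\|\tau f-f\|^2\,.
\]
Hence $\|f-\Pi_Wf\|$, and $\|gf-f\|$ for each $g\in\cZ\cup\cT$, are $O(\delta)$. Here and in the rest of this proof the implied constants are absolute. Every $\sigma\in\Sigma$ is the product $(z\sigma)z^{-1}$ of two elements of $\cZ$, so Corollary~\ref{cor-kazhdan} yields $\|bf-f\|=O(\delta)$ for all $b\in B$. Consequently
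\begin{equation}\label{eq-almost-inv}
\|f-\Pi_Bf\|=O(\delta)\,,\qquad\|f-b\,\Pi_Wb^{-1}f\|=O(\delta)\quad\mbox{for all $b\in B$}\,.
\end{equation}

A vector in $M$ is \emph{unimodular} if its coordinates generate the unit ideal. Since $R$ is a product of local rings, $B$ acts transitively on the unimodular vectors, and $a$ is one of them as its first coordinate is $1$. Since $R$ has at most $m$ maximal ideals, the unimodular vectors have density at least $1-m2^{-N}\ge\frac23$ in $M$. Thus, for uniform $b\in B$, a given nontrivial character of $V$ is trivial on $bW$ with probability at most $\frac12/\frac23=\frac34$. Decomposing $f$ according to the characters of $V$ gives
\[
\tfrac14\|f-\Pi_Vf\|^2\le\frac1{|B|}\sum_{b\in B}\|f-b\,\Pi_Wb^{-1}f\|^2=O(\delta^2)\,.
\]
As $\Pi_B\Pi_V=\Pi_G=0$, this and~\eqref{eq-almost-inv} imply that
\[
1=\|f\|\le\|f-\Pi_Bf\|+\|\Pi_B(f-\Pi_Vf)\|=O(\delta)\,.
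\]
This is the required bound on the top of the spectrum.

For the bottom of the spectrum, let $\sigma=e_{23}(I)$ and note the relation
\[
e_{12}(xE)\cdot(z\sigma)\cdot e_{12}(xE)\cdot(z^{-1}\sigma)\cdot e_{13}(xE)=1
\]
between five elements of $S$. Since five is odd, the triangle inequality shows that one of them satisfies $\|sf+f\|\ge\frac25$. Therefore
\[
1+\langle f,P_Sf\rangle=\frac1{2|S|}\sum_{s\in S}\|sf+f\|^2\ge\frac{2}{25|S|}=\frac{\epsilon}{75}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-1}: macroscopic fluctuations of the information}\label{sec-info}
Write $X_t=(Y_t,b_t)$ for the \SRW\ started at the identity. We call $(b_s)_{s\le t}$ the \emph{base path}. Each of its increments lies in $\cZ\cup\cT$, so there are at most $44^t$ base paths of length $t$, and the base path determines which steps are ordinary. Define
\[
U_t=\Span_{\F_2}\{b_{s-1}a,\ b_sa:\ 1\le s\le t\mbox{ and step $s$ is ordinary}\}\le M\,.
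\]
An ordinary step at time $s$ adds $b_{s-1}u+b_su'$ to the $V$-coordinate, with $u,u'$ uniform in $W$. It follows that
\begin{equation}\label{eq-cond-uniform}
\mbox{given the base path, $Y_t$ is uniformly distributed on $(U_t)^r$}\,.
\end{equation}
Our goal is to show that $\dim U_t$ is not concentrated. All dimensions are over $\F_2$.

Since $z$ is central, we may write
\[
b_s=z^{\phi_s}c_s\,,
\]
where $\phi_s\in\mathbb{Z}$ is the sum of the signs $\zeta$ used so far, and $c_s$ is the ordered product of the elements of $\Sigma\cup\cT$ used so far. The process $(\phi_s)$ is a simple random walk on $\mathbb{Z}$ with holding probability $\epsilon$. Let $L_s$ be the number of transvection steps up to time $s$. For an interval of integers $J$ of length at most $m$, define the \emph{window}
\[
K_J=\Span_{\F_2}\{x^je_i:\ j\in J,\ 1\le i\le N\}\,,\qquad\dim K_J=N|J|\,,
\]
and abbreviate $K=K_{[0,w)}$. Note that $a\in K$ and $zK_J=K_{J+1}$.

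\begin{claim}\label{clm-window}
For every such $J$ and every $t$, we have $\dim\sum_{s=0}^tc_sK_J\le N|J|+L_t$.
\end{claim}
\begin{proof}
The elements of $\Sigma$ have entries in $\F_2$, so they preserve $K_J$. An element $\tau\in\cT$ adds $x$ times one coordinate to another coordinate, say the $i$-th. Hence $\tau K_J\subset K_J+\F_2\,x^{1+\max J}e_i$. Thus $c_sK_J=c_{s-1}K_J$ after an ordinary step, while after a transvection step $c_sK_J$ is contained in the span of $c_{s-1}K_J$ and one more vector.
\end{proof}

The claim will show that $U_t$ stays small as long as $\phi$ stays near the origin. Most of the work lies in the opposite direction: if $\phi$ goes around the cycle slowly enough, then $U_t$ fills all of $M$. We argue with linear functionals. Let $M^*$ be the dual of $M$ over $\F_2$, and let $G$ act unitarily on $\ell^2(M^*)$ by
\begin{equation}\label{eq-rep}
(bf)(\chi)=f(\chi\circ b)\,,\qquad(vf)(\chi)=(-1)^{\chi(v_1)}f(\chi)\,,
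\end{equation}
for $b\in B$ and $v=(v_1,\ldots,v_r)\in V$. The next claim says that a functional which does not vanish on the current window is detected at a uniform rate.

\begin{claim}\label{clm-detect}
Let $\Pi$ be the operator of multiplication by the indicator of the set $\{\chi:\chi(a)=0,\ \chi|_K\ne0\}$, and let $P_\Sigma=|\Sigma|^{-1}\sum_{\sigma\in\Sigma}\sigma$. Then $\|\Pi P_\Sigma\|\le\rho$ on $\ell^2(M^*)$, for an absolute constant $\rho<1$.
\end{claim}
\begin{proof}
By Corollary~\ref{cor-kazhdan} and the fact that $1\in\Sigma$, there is an absolute $\lambda<1$ bounding the norm of $P_\Sigma$ on the orthogonal complement of the $H$-invariant functions.

The condition $\chi|_K\ne0$ is $H$-invariant. Suppose that it holds, and let $c$ be uniform in $H$. Then $\chi(ca)=\sum_{j<w}\chi(x^jce_{j+1})$ is the value of a nonzero linear functional at the tuple $(ce_1,\ldots,ce_w)$. This tuple is uniform among the linearly independent $w$-tuples in $\F_2^N$, which have density at least $1-2^{w-N}\ge\frac34$ among all $w$-tuples. Hence $\P(\chi(ca)=0)\le\frac23$.

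The set defining $\Pi$ thus has density at most $\frac23$ in every $H$-orbit. By Cauchy--Schwarz, $\|\Pi_H\Pi\|^2\le\frac23$. For a unit vector $f$ we obtain
\[
\|P_\Sigma\Pi f\|^2\le\lambda^2\|\Pi f\|^2+(1-\lambda^2)\|\Pi_H\Pi f\|^2\le\lambda^2+\tfrac23(1-\lambda^2)<1\,,
\]
and the claim follows by taking adjoints.
\end{proof}

Fix absolute integers $A,A'\ge1$ with $\rho^{A/2}\le2^{-3}$ and $c_0A'\ge3$, and set
\[
\ell=Am^2\,,\qquad t_1=2k\ell\,,\qquad\ell'=A'k^2\ell\,,\qquad t_0=2t_1+\ell'\,.
\]
In particular $\rho^{\ell/2}\le2^{-D}$. The ratio $t_0/D$ depends on neither $r$ nor $m$, and $\epsilon\to0$ as $r\to\infty$. We can therefore choose $r$, depending only on $\Lambda$, so that
\begin{equation}\label{eq-r-choice}
2\epsilon\Lambda t_0\le D/k\qquad\mbox{ and }\qquad\Lambda t_0\log_244\le rD/k\,.
\end{equation}

\begin{lemma}\label{lem-near-fill}
There is some $p_0>0$, independent of $m$, such that
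\[
\P\big(\codim U_{t_1}\le4k^2\epsilon\ell\big)\ge p_0\,.
\]
\end{lemma}
\begin{proof}
The \emph{schedule} of the first $t_1$ steps consists of the type of each step, the signs $\zeta$, and the elements of $\cT$ that are used. Given the schedule, the elements $\sigma$ in the ordinary steps are independent and uniform in $\Sigma$. For $j=0,\ldots,k-1$, consider the intervals of integers
\[
\Delta_j=\big[2j\ell,\ (2j+1)\ell\big)\,,\qquad J_j=\Big[\frac{jm}k+\frac m{2k},\ \frac{(j+1)m}k+\frac m{2k}\Big)\,.
\]
The intervals $J_j$ partition the residues modulo $m$, so $M=\bigoplus_jK_{J_j}$. Call the schedule \emph{good} if the following conditions hold.
\begin{enumerate}[(a)]
\item $|\phi_s-jm/k|\le m/(2k)$ for every $j$ and every $s\in\Delta_j$.
\item For every $j$, step $s+1$ is ordinary for at least $\ell/2$ values of $s\in\Delta_j$.
\item $L_{t_1}\le3k\epsilon\ell$.
\end{enumerate}
Conditions (b) and (c) hold with probability $1-o(1)$, by the law of large numbers. By Donsker's theorem, $(\phi_{\lfloor\theta m^2\rfloor}/m)_{\theta\ge0}$ converges to a Brownian motion of variance $1-\epsilon$. With positive probability, this motion stays strictly within $1/(2k)$ of $j/k$ throughout $[2jA,(2j+1)A]$, for each $j$. The schedule is therefore good with probability bounded away from $0$. From now on we condition on a good schedule.

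Let $\chi$ be uniform in $M^*$ and independent of the walk, so that
\begin{equation}\label{eq-first-moment}
\P\big(\chi|_{U_{t_1}}=0\big)=2^{-D}\,\E\,2^{\codim U_{t_1}}\,.
\end{equation}
Put $\chi_s=\chi\circ b_s$. This is a Markov chain that is uniformly distributed at every time. Call a time $s$ \emph{blind} if $\chi_s|_K=0$. We bound the left side of~\eqref{eq-first-moment} by considering two cases.

First, suppose that $\chi$ vanishes on $U_{t_1}$ and some $\Delta_j$ contains no blind time. Then $\chi_s(a)=0$ and $\chi_s|_K\ne0$ for every $s\in\Delta_j$ such that step $s+1$ is ordinary. For a given $j$, the probability of the latter event is
\[
2^{-D}\langle\one,\,O_1O_2\cdots O_\ell\,\one\rangle\,,
\]
where $O_i=\Pi P_\Sigma z^\zeta$ if the corresponding step is ordinary with sign $\zeta$, and $O_i=\tau$ if it is the transvection step $\tau$. By (b) and Claim~\ref{clm-detect}, this is at most $\rho^{\ell/2}\le2^{-D}$. The first case thus has probability at most $k2^{-D}$.

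Second, suppose that each $\Delta_j$ contains a blind time $s_j$. By (a), the interval $[\phi_{s_j},\phi_{s_j}+w)$ contains $J_j$, so $b_{s_j}K\supset c_{s_j}K_{J_j}$. Hence $\chi$ vanishes on
\[
\bigoplus_{j=0}^{k-1}\big(K_{J_j}\cap c_{s_j}K_{J_j}\big)\,.
\]
By Claim~\ref{clm-window} and (c), each summand has codimension at most $3k\epsilon\ell$ in $K_{J_j}$. The sum therefore has dimension at least $D-3k^2\epsilon\ell$. Once the times $s_j$ are fixed, this subspace is determined by the base path and is independent of $\chi$. A union bound over these times shows that the second case has probability at most $\ell^k2^{-D+3k^2\epsilon\ell}$.

Plugging both bounds into~\eqref{eq-first-moment} gives
\[
\E\,2^{\codim U_{t_1}}\le k+\ell^k2^{3k^2\epsilon\ell}=o\big(2^{4k^2\epsilon\ell}\big)\,,
\]
and Markov's inequality completes the proof.
\end{proof}

The codimension left by Lemma~\ref{lem-near-fill} is proportional to $\epsilon$, and so is the gap in Lemma~\ref{lem-gap}. This lets us remove the remaining codimension in a time that does not depend on $r$.

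\begin{lemma}\label{lem-fill}
We have $\P(U_{t_0}=M)\ge p_0^2-o(1)$.
\end{lemma}
\begin{proof}
Split the first $t_0$ steps into three consecutive blocks, of lengths $t_1$, $\ell'$ and $t_1$. Let $U'$ be the analogue of $U_{t_1}$ for the walk formed by the increments of the third block, and set
\[
F=\{\chi\circ b_{t_1}:\ \chi\ne0,\ \chi|_{U_{t_1}}=0\}\,,\qquad F'=\{\chi\ne0:\ \chi|_{U'}=0\}\,.
\]
The first and third blocks are independent. By Lemma~\ref{lem-near-fill}, with probability at least $p_0^2$ both $F$ and $F'$ have at most $2^{4k^2\epsilon\ell}$ elements. Condition on these two blocks, and assume that this is the case.

A nonzero functional $\chi$ vanishes on $U_{t_0}$ if and only if $\chi\circ b_{t_1}\in F$, it vanishes on the vectors contributed by the middle block, and $\chi\circ b_{t_1+\ell'}\in F'$. In the representation~\eqref{eq-rep}, the projection $\Pi_W$ is multiplication by the indicator of $\{\chi:\chi(a)=0\}$. By~\eqref{eq-PS}, the expected number of such functionals is therefore exactly $\langle\one_F,P_S^{\ell'}\one_{F'}\rangle$.

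The subrepresentation $\ell^2(M^*\setminus\{0\})$ has no nonzero $V$-invariant vectors, so Lemma~\ref{lem-gap} applies to it and gives
\[
\langle\one_F,P_S^{\ell'}\one_{F'}\rangle\le\sqrt{|F|\,|F'|}\,(1-c_0\epsilon)^{\ell'}\le2^{4k^2\epsilon\ell}e^{-3k^2\epsilon\ell}=o(1)\,.
\]
With conditional probability $1-o(1)$ there is thus no such functional, that is, $U_{t_0}=M$.
\end{proof}

We now turn to the event that keeps the walk in a small set.

\begin{lemma}\label{lem-confined}
There is some $p_1>0$, independent of $m$, such that for every $t\le\Lambda t_0$ there is a deterministic set $\cA_t\subset G$ with
\[
|\cA_t|\le2^{5rD/k}\qquad\mbox{ and }\qquad\P(X_t\in\cA_t)\ge p_1\,.
\]
\end{lemma}
\begin{proof}
Consider the event that $|\phi_s|\le m/(2k)$ for all $s\le\Lambda t_0$ and $L_{\Lambda t_0}\le2\epsilon\Lambda t_0$. Since $t_0\asymp m^2$, its probability is bounded away from $0$, again by Donsker's theorem and the law of large numbers.

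Let $J=[-\frac m{2k},\frac m{2k}+w)$, an interval of length $3m/k$. On the above event, $b_sa=c_s(x^{\phi_s}a)\in c_sK_J$ for every $s\le t$. Claim~\ref{clm-window} and~\eqref{eq-r-choice} then give
\[
\dim U_t\le3D/k+2\epsilon\Lambda t_0\le4D/k\,.
\]
Let $\cA_t$ be the union of the sets $(U_t)^r\times\{b_t\}$ over all base paths of length $t$ with $\dim U_t\le4D/k$. On our event $X_t\in\cA_t$, by~\eqref{eq-cond-uniform}. Finally, \eqref{eq-r-choice} implies that $|\cA_t|\le44^t\,2^{4rD/k}\le2^{5rD/k}$.
\end{proof}

We can now conclude. Set
\[
h=\tfrac67rD\,,\qquad p=\tfrac12\min\{p_0^2,p_1\}\,,
\]
and let $t_0\le t\le\Lambda t_0$. Both $t_0$ and $h$ have order $m^2\asymp(\log n)^{2/3}$.

Let $\cE=\{U_t=M\}$. As $U_t$ increases with $t$, Lemma~\ref{lem-fill} gives $\P(\cE)\ge p_0^2-o(1)$. By~\eqref{eq-cond-uniform}, $\P(X_t=g,\ \cE)\le2^{-rD}$ for every $g\in G$. At most $2^h$ elements $g$ satisfy $\P(X_t=g)>2^{-h}$, and hence
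\[
\P(I_t<h,\ \cE)\le2^{h-rD}=o(1)\,.
\]
Therefore $\P(I_t\ge h)\ge p$. In the other direction, $h/\Lambda=6rD/k$, so Lemma~\ref{lem-confined} gives
\[
\P(I_t>h/\Lambda,\ X_t\in\cA_t)\le|\cA_t|\,2^{-6rD/k}=o(1)\,.
\]
Therefore $\P(I_t\le h/\Lambda)\ge p$.

These two bounds imply that $\var(I_t)\ge p(h/4)^2$, while $0\le I_t\le t\log_2|S|$. So $\var(I_t)\asymp t^2$. Together with Lemma~\ref{lem-gap}, this proves Theorem~\ref{thm-1}. \qed

\subsection{Proof of Theorem~\ref{thm-2}: affine quotients without cutoff}\label{sec-affine}
The group $G$ acts on $V\cong\F_2^{rD}$ from the right by the affine maps
\[
y\cdot(v,b)=b^{-1}(y+v)\,.
\]
This action is transitive. Its Schreier graph with respect to $S$ is covered by $\Cay(G,S)$ through the map $g\mapsto0\cdot g$, and it is an expander by Lemma~\ref{lem-gap}. The \SRW\ on it started at $y$ is
\[
y\cdot X_t=b_t^{-1}(y+Y_t)\,,
\]
and its stationary distribution $\pi$ is uniform on $V$.

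Let $t_0\le t\le\Lambda t_0$. Given any base path with $U_t=M$, the vector $y\cdot X_t$ is exactly uniform on $V$, by~\eqref{eq-cond-uniform}. Lemma~\ref{lem-fill} thus yields
\[
\|P^t(y,\cdot)-\pi\|_{\mathrm{TV}}\le1-p_0^2+o(1)\le1-p\,.
\]
On the other hand, by Lemma~\ref{lem-confined} the walk lies in the set $y\cdot\cA_t$ with probability at least $p_1$. This set has stationary measure at most $2^{-(1-5/k)rD}=o(1)$, so
\[
\|P^t(y,\cdot)-\pi\|_{\mathrm{TV}}\ge p_1-o(1)\ge p\,.
\]
Since the distance to stationarity is non-increasing in $t$, we obtain $\tmix(1-p/2)\le t_0$ and $\tmix(p/2)>\Lambda t_0$. The same two inequalities hold from each individual starting point. This proves Theorem~\ref{thm-2}. \qed

\section{Concluding remarks and open problems}
\begin{list}{\labelitemi}{\leftmargin=2em}
\item Theorem~\ref{thm-1} rules out every bound $\var(I_t)\le\psi(t)$ with $\psi(t)=o(t^2)$ in which $\psi$ depends only on the degree and the spectral-gap of a transitive graph. It does not rule out a bound such as $\var(I_t)=o(\log^2n)$, which is all that Peres' conjecture requires.

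\item The fluctuations found here end before the Cayley graph mixes. The lamp group $V$ has $2^{\Theta(m^2)}$ elements, whereas $B$ has $2^{\Theta(m^3)}$. One cannot simply lower the dimension $N$ to $o(m)$. The determinant of $z$ would then have order $m/\gcd(m,N)\to\infty$, giving a large cyclic quotient and destroying the expansion.

\item What is the supremum of those $\alpha$ for which some family of bounded-degree transitive expanders has $\var(I_t)\asymp t^2$ at times $t\asymp(\log n)^\alpha$? We have shown that it is at least $\frac23$. A proof that it is smaller than $1$ would be a substantial step towards the conjecture.

\item The degree in our construction is a large constant depending on $\Lambda$. It would be interesting to find cubic Cayley expanders on which the information content is not concentrated.
\end{list}

\end{document}
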